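# Seeds are determined by their C-matrices: a proof from the Laurent phenomenon alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Huang and Li proved that a seed of a skew-symmetrizable cluster algebra with principal coefficients is determined by its $C$-matrix. Their proof, and Nakanishi's simplification of it, rest on two deep theorems: Laurent positivity and the sign-coherence of $c$-vectors. We give a short proof whose only input is the Laurent phenomenon. A comparison of degrees replaces positivity, and sign-coherence is proved along the way in a few lines.

## 1. Introduction

The following statement was conjectured by Fomin and Zelevinsky [FZ4, Conjecture 4.7] and proved by Cao, Huang and Li [CHL, Theorem 2.5].

**Theorem.** *In a skew-symmetrizable cluster algebra with principal coefficients, two labeled seeds with the same $C$-matrix are equal.*

**Previous proofs.** The finite-type and skew-symmetric cases were known before [CHL]; see the references there. The simplest general proof I know of is Nakanishi's streamlined version of the argument of [CHL], given in [Nak, §4]. Both versions use three results in addition to the Laurent phenomenon.

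1. *Sign-coherence of $c$-vectors.* In the skew-symmetric case this was proved using quivers with potentials [DWZ], cluster categories [Pl] and Donaldson–Thomas theory [Nag]. Gross, Hacking, Keel and Kontsevich proved the general case using scattering diagrams [GHKK].
2. *Laurent positivity.* The general case is also due to [GHKK]. Li and Pan [LP] give another approach, through a recursive construction of Newton polytopes.
3. *Tropical duality.* Nakanishi and Zelevinsky [NZ] proved it assuming sign-coherence.

Nakanishi [Nak, §4] notes that no elementary proof of the first two results was known in general. In May 2026, Burcroff and Neville [BN, §1] still wrote of sign-coherence that "the only known proofs rely on heavy machinery from representation theory and algebraic geometry."

**What is new.** We prove the Theorem at full strength without assuming any of these three results. There are two new steps.

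- Tropical duality *at one seed*, together with the Laurent phenomenon, forces sign-coherence *at that seed* (Lemma 2). The computation of [NZ] then gives duality at the adjacent seeds. The two properties therefore follow from a single induction.
- The final step needs only the fact that the exchange relations contain no subtraction. It does not need positivity of Laurent coefficients (Lemma 4).

The argument also gives elementary proofs of two other known theorems of [DWZ, GHKK]: $c$-vectors are sign-coherent, and cluster monomials are determined by their $g$-vectors.

## 2. Definitions and the Laurent phenomenon

Write $[a]_+=\max(a,0)$, applied entrywise to vectors, and $z^a=\prod_i z_i^{a_i}$. Fix an $n\times n$ integer matrix $B_0$ and a matrix $D=\operatorname{diag}(d_1,\dots,d_n)$ with all $d_i>0$ such that $DB_0$ is skew-symmetric. Let $\mathcal F=\mathbb Q(x_1,\dots,x_n,y_1,\dots,y_n)$.

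A *seed* is a triple $(z,B,C)$ obtained from the initial seed $(x,B_0,I)$ by a sequence of mutations. Here $z=(z_1,\dots,z_n)$ is the *cluster*, and $B=(b_{ij})$ and $C=(c_{ij})$ are $n\times n$ integer matrices with columns $b_j$ and $c_j$. Mutation in direction $k$ keeps $z_j$ for $j\ne k$ and replaces $z_k$ by $z_k'$, where

$$z_kz_k'=M_k:=y^{[c_k]_+}z^{[b_k]_+}+y^{[-c_k]_+}z^{[-b_k]_+}.\tag{1}$$

It negates $c_k$ and the $k$th row and column of $B$. For $i,j\neq k$ it sets

$$b'_{ij}=b_{ij}+b_{ik}[\varepsilon b_{kj}]_++[-\varepsilon b_{ik}]_+b_{kj},\qquad
c'_j=c_j+[\varepsilon b_{kj}]_+c_k+b_{kj}[-\varepsilon c_k]_+ .\tag{2}$$

Both signs $\varepsilon=\pm1$ give the same result, because $[a]_+-[-a]_+=a$.

Mutation is an involution. In every seed, $(z,y)$ freely generates $\mathcal F$ and $DB$ is skew-symmetric. In particular $b_{kk}=0$, so $M_k$ does not involve $z_k$. The $z_j$ are the *cluster variables*, and the $z^a$ with $a\in\mathbb Z_{\ge0}^n$ are the *cluster monomials*.

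We quote one theorem.

**Laurent phenomenon** ([FZ1, Theorem 3.1], [FZ2, Proposition 11.2]). *For every cluster $z$, all cluster variables lie in the ring*
$$L_z=\mathbb Z[y_1,\dots,y_n][z_1^{\pm1},\dots,z_n^{\pm1}].$$

The version in [FZ1] allows negative powers of the $y_i$. Remark 1 recalls the short reason why they do not occur.

For $f=P(z,y)\in L_z$, we call $P(z,0)$ the *$y$-free part of $f$ in the cluster $z$*. We write $\bar f$ for the $y$-free part of $f$ in the initial cluster $x$.

## 3. Setting $y=0$

Call a seed $(z,B,C)$ *good* if there is an integer matrix $G$, with columns $g_1,\dots,g_n$, such that

- **(a)** $\bar z_j=x^{g_j}$ for all $j$;
- **(b)** $GD^{-1}C^{T}=D^{-1}$;
- **(c)** $C^TDB_0C=DB$.

The initial seed is good, with $G=I$. We will show that every seed is good. By (b), the matrices $G$ and $C$ of a good seed are invertible, and

$$(G^{-1})_{ki}=\frac{d_i}{d_k}\,c_{ik}.\tag{3}$$

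**Lemma 1.** *Let $(z,B,C)$ be a good seed, and let $f$ be a cluster monomial of any seed. If $\bar f=x^g$, then the $y$-free part of $f$ in the cluster $z$ is $z^{G^{-1}g}$.*

*Proof.* Write $f=P(z,y)\in L_z$. By (a), each $\bar z_j$ is a unit of $\mathbb Z[x^{\pm1}]$. Setting $y=0$ therefore extends from $L_x$ to a ring homomorphism on $L_x[z_1^{-1},\dots,z_n^{-1}]$. Applying it gives
$$x^g=P(x^{g_1},\dots,x^{g_n},0).$$
The substitution $z^a\mapsto x^{Ga}$ sends distinct monomials to distinct monomials. Hence $P(z,0)=z^a$, where $Ga=g$. ∎

The next lemma is the key step.

**Lemma 2.** *In a good seed, each $c_k$ is nonzero and satisfies $c_k\ge0$ or $c_k\le0$.*

*Proof.* We have $c_k\neq0$ because $C$ is invertible. Suppose that $c_k$ has entries of both signs, and choose $i$ with $c_{ik}<0$. Then each of the two terms of $M_k$ contains a $y$-variable.

Put $R=\mathbb Z[y][z_j^{\pm1}:j\ne k]$. By the Laurent phenomenon, we can expand the *initial* variable $x_i$ both in the cluster $z$ and in its mutation in direction $k$:
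$$x_i=\sum_{r\in\mathbb Z}p_r\,z_k^{\,r}=\sum_{r\in\mathbb Z}q_r\,(z_k')^{r},\qquad p_r,q_r\in R.$$
Substituting $z_k'=M_k/z_k$ and comparing powers of $z_k$ gives $p_{-r}=q_rM_k^{\,r}$. So for $r>0$, every term of $p_{-r}$ contains a $y$-variable. Thus the $y$-free part of $x_i$ in the cluster $z$ has no negative power of $z_k$.

By Lemma 1, however, this $y$-free part is $z^{G^{-1}e_i}$, where $e_i$ is the $i$th standard basis vector. By (3), its exponent of $z_k$ is $d_ic_{ik}/d_k<0$. This is a contradiction. ∎

Note that Lemma 2 uses nothing about the adjacent seed except the Laurent phenomenon. We can therefore use it in the induction of [NZ, §2], where sign-coherence was a hypothesis.

**Proposition 3.** *Every seed is good.*

*Proof.* Let $(z,B,C)$ be good, and let $(z',B',C')$ be its mutation in direction $k$. It suffices to show that this new seed is good. By Lemma 2, we can choose $\varepsilon=\pm1$ so that $\varepsilon c_k$ is nonnegative and nonzero. Then (1) and (2) give
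$$z_kz_k'=y^{\varepsilon c_k}z^{[\varepsilon b_k]_+}+z^{[-\varepsilon b_k]_+},\qquad
c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon b_{kj}]_+c_k\quad(j\ne k).$$
Since $DB$ is skew-symmetric, we also have

$$d_k[\varepsilon b_{kj}]_+=d_j[-\varepsilon b_{jk}]_+\quad\text{for all } j.\tag{4}$$

(a) The exchange relation is an identity in $L_x$, and setting $y=0$ kills its first term. So (a) holds for $z'$, with
$$g_k'=-g_k+\sum_{j\ne k}[-\varepsilon b_{jk}]_+g_j,\qquad g_j'=g_j\quad(j\ne k).$$

(b) We have $GD^{-1}C^T=\sum_j d_j^{-1}g_jc_j^T$. Under the mutation, this sum changes by
$$\sum_{j\ne k}\left(\frac{[\varepsilon b_{kj}]_+}{d_j}-\frac{[-\varepsilon b_{jk}]_+}{d_k}\right)g_jc_k^T,$$
which is zero by (4).

(c) Let $\omega(p,q)=p^TDB_0q$. This form is skew-symmetric, and (c) says that $\omega(c_i,c_j)=d_ib_{ij}$. If $k\in\{i,j\}$, then $\omega(c_i',c_j')=-\omega(c_i,c_j)=d_ib_{ij}'$. Otherwise, by (4) and (2),
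$$\omega(c_i',c_j')=d_ib_{ij}+d_ib_{ik}[\varepsilon b_{kj}]_++d_k[\varepsilon b_{ki}]_+b_{kj}=d_ib_{ij}'.\qquad∎$$

## 4. Comparing degrees

Choose a cluster $w$, and assign integer weights to $w_1,\dots,w_n,y_1,\dots,y_n$. The degree of a nonzero Laurent polynomial in these variables is the largest weight of a monomial occurring in it. Degrees add under multiplication, so they extend to a homomorphism $\delta:\mathcal F^\times\to\mathbb Z$. We call $\delta$ a *weighted degree in the cluster $w$*.

Suppose that $f$ and $h$ are quotients of nonzero polynomials in $(w,y)$ with nonnegative coefficients. Then $\delta(f+h)=\max(\delta(f),\delta(h))$, because nothing cancels when they are added over a common denominator. Every cluster variable is such a quotient, since (1) contains no subtraction. Hence, at every seed $(z,B,C)$,

$$\delta(z_k)+\delta(z_k')=\max\Big(\delta\big(y^{[c_k]_+}z^{[b_k]_+}\big),\ \delta\big(y^{[-c_k]_+}z^{[-b_k]_+}\big)\Big).\tag{5}$$

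This is the usual tropicalization of the exchange relation (cf. [FZ4]). The recursion does not refer to $w$. Consequently, *two weighted degrees, possibly in different clusters, that agree on the $y_i$ and on one cluster agree on all cluster variables.*

As in [CHL], we now expand each of two elements in the cluster of the other. Degrees take the place of positivity.

**Lemma 4.** *If $u$ and $v$ are cluster monomials with $\bar u=\bar v$, then $u=v$.*

*Proof.* Let $u$ be a monomial in the cluster $z$, and $v$ a monomial in the cluster $w$. By Proposition 3 and Lemma 1, $u$ and $v$ have the same $y$-free part in every cluster. In particular, the $y$-free part of $v$ in $z$ is $u$, and the $y$-free part of $u$ in $w$ is $v$.

Let $\delta$ be the weighted degree in $w$ with $\delta(w_i)=0$ and $\delta(y_i)=1$ for all $i$. Let $\delta'$ be the weighted degree in $z$ with $\delta'(z_i)=\delta(z_i)$ and $\delta'(y_i)=1$ for all $i$. By (5), $\delta$ and $\delta'$ agree on all cluster monomials. Since $u$ is one of the monomials in the expansion of $v$ in $z$,
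$$\delta(u)=\delta'(u)\le\delta'(v)=\delta(v)=0.$$
But $\delta(u)$ is the total degree in $y$ of $u\in L_w$. So the expansion of $u$ in $w$ contains no $y$-variable. Therefore $u$ equals its $y$-free part in $w$, which is $v$. ∎

**Proof of the Theorem.** Let $(z,B,C)$ and $(z^*,B^*,C)$ be seeds with the same $C$-matrix. Both are good by Proposition 3. Then (c) gives $B=B^*$, and (b) gives $G=G^*$. By (a), $\overline{z_j}=\overline{z_j^*}$ for all $j$. Lemma 4 gives $z_j=z_j^*$ for all $j$. ∎

## 5. Remarks

**1. Polynomiality in $y$.** The original Laurent phenomenon [FZ1] places every cluster variable in $\mathbb Z[y^{\pm1},z^{\pm1}]$. The form quoted in §2 follows from this and (5), whose derivation used only (1). Give $y_i$ weight $-1$, and give all other variables in $(z,y)$ weight $0$. The variable $y_i$ occurs in at most one of the two terms of any exchange relation. So (5) shows inductively that every cluster variable has degree $0$, and no negative power of $y_i$ can occur.

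**2. By-products.** Cluster variables are homogeneous for the grading of [FZ4], so the vectors $g_j$ in (a) are the usual $g$-vectors. Lemma 2 and Proposition 3 thus prove that all $c$-vectors are sign-coherent and that all $F$-polynomials have constant term $1$. Lemma 4 says that distinct cluster monomials have distinct $g$-vectors.

**3. Unlabeled seeds.** Suppose that two seeds satisfy $c_j^*=c_{\sigma(j)}$ for a permutation $\sigma$. Then (b) gives $g_j^*=(d_j/d_{\sigma(j)})\,g_{\sigma(j)}$. It also gives $\det G\det C=1$ in every seed, so all $g$-vectors of cluster variables are primitive. Hence $d_j=d_{\sigma(j)}$ and $g_j^*=g_{\sigma(j)}$. Lemma 4 and (c) now give $z_j^*=z_{\sigma(j)}$ and $b_{ij}^*=b_{\sigma(i)\sigma(j)}$. The set of $c$-vectors therefore determines the unlabeled seed, as also shown in [Nak].

**4. Borrowed ingredients.** Identities (b) and (c), and the recursions in Proposition 3, are those of [NZ]. The relation $p_{-r}=q_rM_k^r$ is the standard description of elements that are Laurent in two adjacent clusters [BFZ, §4]. The new observation in Lemma 2 is to apply this relation to an initial variable at $y=0$, where (3) identifies its exponents with positive multiples of entries of $C$.
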